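# The critical Seneta–Heyde theorem for super-Brownian motion without logarithmic moment assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Ren and Song proved that the critical additive martingale $W_t$ of a supercritical super-Brownian motion, multiplied by $\sqrt t$, converges in probability but not almost surely. They assumed an $L\log^2L$ condition and a compact support condition. We remove both. For every supercritical branching mechanism with finite mean and $\psi(\infty)=\infty$, there is a deterministic $c_t$ such that $c_tW_t$ converges in probability to a limit that is positive on survival. The norming has order $\sqrt t$ exactly when $L\log^2L$ holds, and we compute it for regular heavier tails. For tails at or below the borderline order, an integral test decides whether the convergence is almost sure. In particular, almost sure convergence can hold when $L\log^2L$ fails.

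## 1. Introduction

### Setting

Let $X$ be the superprocess on $\mathbb R$ whose spatial motion is Brownian motion with drift $1$ and whose branching mechanism is
$$\psi(u)=-\tfrac12u+\beta u^2+\int_{(0,\infty)}(e^{-ur}-1+ur)\,\nu(dr).$$
Our only standing assumptions are $\beta\ge0$, $\int (r\wedge r^2)\,\nu(dr)<\infty$ and $\psi(\infty)=\infty$.

This normalisation loses no generality. Let $X^0$ be a driftless super-Brownian motion with mechanism $\psi_0$, and put $\lambda_0=\sqrt{-2\psi_0'(0+)}$. The image of $X^0_{t/\lambda_0^2}$ under $x\mapsto\lambda_0x+t$ has the above form, with $\psi=\psi_0/\lambda_0^2$.

Write $\mathbb P_\mu$ for the law of $X$ started from $\mu$, $\mathbb P=\mathbb P_{\delta_0}$, and $X_t(f)=\int f\,dX_t$. Let $\lambda^*$ be the positive root of $\psi$. The extinction event $\{X_t(1)\to0\}$ has probability $e^{-\lambda^*}$. Its complement is denoted by $\mathcal S$. The critical additive martingale and the derivative martingale are
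$$W_t=X_t(e^{-x}),\qquad \partial W_t=X_t(xe^{-x}).$$

### Previous results

Consider the conditions
$$\int^\infty\Big(\int_{\lambda^*}^y\psi(u)\,du\Big)^{-1/2}dy<\infty,\tag{1.1}$$
$$\int_1^\infty r(\log r)^2\,\nu(dr)<\infty.\tag{1.2}$$
Under (1.1), Kyprianou, Liu, Murillo-Salas and Ren [KLMR] showed that $\partial W_t$ converges almost surely, and that its limit is positive on $\mathcal S$ if and only if (1.2) holds. Under both conditions, Hou, Ren and Song [HRS] proved that
$$\sqrt t\,W_t\to\sqrt{2/\pi}\;\partial W_\infty\ \text{ in probability},\qquad \limsup_{t\to\infty}\sqrt t\,W_t=\infty\ \text{ a.s. on }\mathcal S .$$

The corresponding theorem for branching random walks is due to Aïdékon and Shi [AS], with a second proof by Boutaud and Maillard [BM1]. Versions with a stable spine are in [HLZ, BM2]. Hu [Hu] gave an integral test for the upper envelope of $\sqrt n\,W_n$. Under a $(1+\varepsilon)$-moment assumption, he also proved the conjecture of [AS] that the almost sure lower limit equals the limit in probability. For branching Brownian motion with finite variance, the fluctuations are known [MP].

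All these results assume the analogue of (1.2), or more. Away from the critical parameter, Biggins and Kyprianou [BK] found a Seneta–Heyde norming with no logarithmic moment condition. I know of no earlier result of that kind at the critical parameter.

### New results

Fix a decreasing solution of the critical travelling wave equation
$$\tfrac12\Phi''+\Phi'=\psi(\Phi),\qquad \Phi(-\infty)=\lambda^*,\quad\Phi(+\infty)=0,\tag{1.3}$$
and put
$$h(x)=e^x\Phi(x),\qquad D=\lim_{t\to\infty}X_t(\Phi),\qquad \ell(x)=\int_{(e^x,\infty)}r\,\nu(dr).$$
Section 2 recalls why $\Phi$ and $D$ exist, and why $D<\infty$ and $\{D>0\}=\mathcal S$ almost surely.

**Theorem 1 (a norming always exists).** Define $c_t>0$ by $\mathbb E e^{-c_tW_t}=e^{-\Phi(0)}$. Then $c_t$ is nondecreasing, $c_{t+1}/c_t\to1$, and
$$c_tW_t\to D\quad\text{in probability}.$$

**Theorem 2 (size of the norming).**

**(a)** If (1.2) holds, $\Phi$ can be translated so that $h(x)\sim x$. Then $\partial W_t\to D$ a.s., and $\sqrt t\,W_t\to\sqrt{2/\pi}\,D$ in probability. If (1.2) fails, then $\sqrt t\,W_t\to0$ in probability.

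**(b)** Suppose that
$$x^2\ell(x)\to a\in[0,\infty)\quad\text{as }x\to\infty,\tag{1.4}$$
and let $\gamma=\frac12(1+\sqrt{1+8a})$. Then $h$ is regularly varying of index $\gamma$, and in probability
$$h(\sqrt t)\,W_t\to\kappa_\gamma D,\qquad \frac{h(\sqrt t)}{\sqrt t}\,\partial W_t\to\kappa_\gamma'D,$$
where
$$\kappa_\gamma=\frac{2^{-\gamma/2}\,\Gamma(\frac{\gamma+1}2)}{\Gamma(\gamma+\frac12)},\qquad \kappa'_\gamma=\frac{2^{(1-\gamma)/2}\,\Gamma(\frac\gamma2+1)}{\Gamma(\gamma+\frac12)}.$$

**(c)** Suppose that $\ell$ is regularly varying of index $-p$, with $0\le p<2$. Choose $x_t\to\infty$ with $x_t^2\sim t^2\ell(x_t)$. Then $\log c_t\sim K_p\,x_t^2/t$, where $K_0=1$ and, for $p>0$,
$$K_p=\frac{2+p}{2-p}\left(\sqrt{\frac\pi2}\;\frac{\Gamma(\frac1p+\frac12)}{\Gamma(\frac1p)}\right)^{2p/(2+p)}.$$

**Theorem 3 (almost sure behaviour).** Assume (1.4). Then
$$\liminf_{t\to\infty}h(\sqrt t)W_t=\kappa_\gamma D\quad\text{a.s.}$$
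Moreover:

1. if $\int_1^\infty dx/h(x)<\infty$, then $h(\sqrt t)W_t\to\kappa_\gamma D$ almost surely;
2. if $\int_1^\infty dx/h(x)=\infty$, then $\limsup_{t\to\infty}h(\sqrt t)W_t=\infty$ a.s. on $\mathcal S$.

Condition (1.2) implies (1.4) with $a=0$. So these theorems contain both theorems of [HRS], without assuming (1.1). Here are some examples.

| Tail | Norming $c_t$ | Almost sure convergence |
|---|---|---|
| (1.2) holds | $\sim C\sqrt t$ | no |
| $\ell(x)\sim A/(x^2\log x)$ | $\sqrt t\,(\log t)^{2A+o(1)}$ | no if $A<\frac12$, yes if $A>\frac12$ |
| $\ell(x)\sim a/x^2$, $a>0$ | $t^{\gamma/2+o(1)}$ | yes |
| $\ell(x)\sim A/x^{p}$, $0<p<2$ | $\exp\big((K_p+o(1))A^{\frac2{2+p}}t^{\frac{2-p}{2+p}}\big)$ | not decided here |

**Sources of the methods.** Theorem 1 combines the stretching argument of Kolmogorov, Petrovskii and Piskunov [KPP] with the use of Laplace transforms and multiplicative martingales in [BK]. The change of measure in Section 4 is of the kind used in backbone decompositions [BKM]. Here it gives finite second moments for every $\psi$.

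The exponents $\gamma$ and $(2-p)/(2+p)$ appear in the work of Bouin and Henderson [BH]. For one family of log-singular Fisher–KPP equations, they found the tail of the wave and the front position for localised initial data. Our initial datum $e^{-x}$ is not localised, and we do not use their results.

## 2. Preliminaries

Under $\Pi_x$, $B$ is a standard Brownian motion started at $x$. Positive constants $c,C$ may change from line to line. We use standard facts on regular variation [BGT].

We also use *Lévy's lemma*: if $Z_n\in[0,1]$ is adapted to $(\mathcal G_n)$, then $\sum Z_n$ and $\sum\mathbb E[Z_n\mid\mathcal G_{n-1}]$ a.s. converge or diverge together.

### 2.1 The wave

Put
$$g(u)=\frac{\psi(u)}u+\frac12=\beta u+\int_0^\infty(1-e^{-us})\,\nu((s,\infty))\,ds.$$
This function is concave and strictly increasing, with $g(0)=0$.

The point $(\lambda^*,0)$ is a saddle of the planar system associated with (1.3). Let $\Phi$ follow the branch of its unstable manifold on which $\Phi<\lambda^*$. While $0<\Phi<\lambda^*$, we have $(e^{2x}\Phi')'=2e^{2x}\psi(\Phi)<0$ and
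$$h''=2qh,\qquad q:=g(\Phi)>0.$$
Both $e^{2x}\Phi'$ and $h'$ vanish at $-\infty$. Hence $\Phi$ decreases and $h$ increases, so $\Phi$ stays in $(0,\lambda^*)$ on all of $\mathbb R$. Its limit at $+\infty$ is a zero of $\psi$, and so equals $0$. This constructs the solution of (1.3), which is unique up to translation.

Let $b=h'/h=1+\Phi'/\Phi\in(0,1)$. Since $b'=2q-b^2$ and $q$ decreases to $0$, we have $b(x)\to0$ as $x\to\infty$. Therefore
$$\Phi(x)=e^{-x+o(x)},\qquad \Phi(x-y)/\Phi(x)\to e^y\qquad(x\to\infty).\tag{2.1}$$
Convexity of $h$ gives, for $x\ge y\ge1$,
$$h(x)\ge cx,\qquad h(x)\le Cxh'(x),\qquad h(x)/x\ge c\,h(y)/y.\tag{2.2}$$

A second positive solution of $k''=2qk$ is
$$k(x)=h(x)\int_x^\infty h(y)^{-2}\,dy.$$
As $h'$ increases, $\int_x^\infty h^{-2}\le1/(h(x)h'(x))$. Thus $k\le1/h'$ and $k'\le0$. On $(-\infty,0]$ we have $h\asymp e^x$ and $k\asymp e^{-x}$.

**Lemma 4.**

1. If $\ell$ is regularly varying and $\phi(x)=e^{-x+o(x)}$, then $g(\phi(x))\sim\ell(x)$.
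2. $h'(\infty)<\infty$ if and only if (1.2) holds.
3. Under (1.4), both $x^2q(x)$ and $x^2g(e^{-x})$ tend to $a$, and $xb(x)\to\gamma$. So $h$ is regularly varying of index $\gamma$. Also $k(x)\asymp x/h(x)$ for $x\ge1$.

*Proof.* We have $g(u)=\beta u+\int r\,j(ur)\,\nu(dr)$, where $j(y)=(e^{-y}-1+y)/y$ satisfies $(1-1/y)^+\le j(y)\le y\wedge1$. Split the integral at $r=1$ and at $r=e^{(1\pm\varepsilon)x}$. For $\varepsilon\in(0,1)$, $\phi(x)=e^{-x+o(x)}$ and large $x$, this gives
$$(1-\varepsilon)\,\ell((1+\varepsilon)x)\le g(\phi(x))\le\ell((1-\varepsilon)x)+e^{-\varepsilon x/2}.$$
This proves part 1 and the first assertion of part 3.

It also shows that (1.2), which says $\int^\infty x\ell(x)\,dx<\infty$, is equivalent to $\int^\infty xq(x)\,dx<\infty$. By (2.2), $h''\ge cxq$ and $(\log h')'\le Cxq$ on $[1,\infty)$. This proves part 2.

Under (1.4), the function $y=xb(x)$ satisfies $xy'=y-y^2+2a+o(1)$, and $y\ge c$ by (2.2). The quadratic $y-y^2+2a$ is positive on $(0,\gamma)$ and negative on $(\gamma,\infty)$, so $y\to\gamma$. Finally, $xh(x)/h(2x)^2\le k(x)\le1/h'(x)$. ∎

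When $a=0$ we have $h\sim xh'$ and $(\log h')'\sim2xq$. This gives the second row of the table.

### 2.2 Standard facts on superprocesses

We use the following facts; see [Li, Chapters 2, 5 and 7].

**Laplace functionals.** For bounded Borel $f,\chi\ge0$,
$$\mathbb E_\mu\exp\Big(-X_t(f)-\int_0^tX_s(\chi)\,ds\Big)=e^{-\mu(u(t,\cdot))},$$
where $u$ is the unique nonnegative mild solution, bounded on bounded time intervals, of
$$\partial_tu=\tfrac12u''+u'-\psi(u)+\chi,\qquad u(0,\cdot)=f.\tag{2.3}$$
By the parabolic comparison principle, $u\le w$ whenever $w\ge f$ is $C^2$ and $\frac12w''+w'-\psi(w)+\chi\le0$.

**First moment.** For $f\ge0$, $\mathbb E_{\delta_x}X_t(f)=e^{-x}\Pi_x[e^{B_t}f(B_t)]$.

**Martingale problem.** The jumps of $X$ have the form $r\delta_x$, with compensator $ds\,X_s(dx)\,\nu(dr)$. Let $\tilde N$ be the compensated jump measure. For $f\in C_0^2(\mathbb R)$,
$$X_t(f)=X_0(f)+\int_0^tX_s\big(\tfrac12e^{-x}(e^xf)''\big)ds+M_t^c+\int_0^t\!\!\iint rf(x)\,\tilde N(ds,dx,dr),\tag{2.4}$$
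where $M^c$ is a continuous martingale with bracket $2\beta\int_0^tX_s(f^2)\,ds$.

All initial measures below have finite exponential moments of every order. Doob's inequality for the martingales $e^{-(\lambda-1)^2t/2}X_t(e^{-\lambda x})$ then shows that $X_t(f)$ is càdlàg for every continuous $f$ of at most exponential growth.

Let $\mathcal C$ be the class of Borel functions satisfying $0\le f\le C(1+e^{-x})$ for some $C$. Put $U_tf(x)=-\log\mathbb E_{\delta_x}e^{-X_t(f)}$. This semigroup preserves $\mathcal C$ and commutes with translations. It is continuous under pointwise convergence dominated in $\mathcal C$.

When $\chi=0$, the function $v=e^xu$ solves $\partial_tv=\frac12v''-g(u)v$. The Feynman–Kac formula therefore gives
$$e^xU_tf(x)=\Pi_x\Big[e^{B_t}f(B_t)\exp\Big(-\int_0^tg(U_{t-s}f(B_s))\,ds\Big)\Big],\tag{2.5}$$
$$e^x(U_tf_1-U_tf_2)(x)=\Pi_x\Big[e^{B_t}(f_1-f_2)(B_t)\exp\Big(-\int_0^tV(t-s,B_s)\,ds\Big)\Big].\tag{2.6}$$
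Here $V(s,\cdot)\ge0$ is the difference quotient of $u\mapsto ug(u)$ between $U_sf_1$ and $U_sf_2$. Both formulas extend from bounded functions to $\mathcal C$ by truncation and dominated convergence.

### 2.3 The limit $D$

Since $U_t\Phi=\Phi$, the process $\exp(-X_t(\Phi(\cdot-y)))$ is a bounded martingale for each $y$, as in [KLMR]. So $X_t(\Phi(\cdot-y))$ converges a.s. in $[0,\infty]$.

For every $L$ we have $\mathbb EX_t((-\infty,L])=\Pi_0[e^{B_t};B_t\le L]\to0$. Together with (2.1), this shows that the limit is $e^yD$. Hence
$$\mathbb Ee^{-\theta D}=e^{-\Phi(-\log\theta)},\qquad\theta>0.\tag{2.7}$$
Letting $\theta\to0$ gives $D<\infty$ a.s. Letting $\theta\to\infty$ gives $\mathbb P(D=0)=e^{-\lambda^*}$. Since $\Phi$ is bounded, $D=0$ on extinction. Thus $\{D>0\}=\mathcal S$ a.s.

## 3. Proof of Theorem 1

Let
$$u_t(x)=U_t(e^{-\cdot})(x)=-\log\mathbb E\exp(-e^{-x}W_t).$$
This function is continuous and strictly decreasing in $x$, with $u_t(+\infty)=0$ and $u_t(-\infty)=-\log\mathbb P(X_t=0)\ge\lambda^*$. So there is a unique $m_t$ with $u_t(-m_t)=\Phi(0)$, and $c_t=e^{m_t}$.

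By Jensen's inequality $u_t$ is nonincreasing in $t$, so $m_t$ is nondecreasing. Since $\theta\mapsto-\log\mathbb Ee^{-\theta W_t}$ is concave, $e^xu_t(x)$ is nondecreasing in $x$. Put $\tilde u_t=u_t(\cdot-m_t)$.

**Lemma 5.** For $s,t\ge0$ and $x\ge0$,
$$\Phi(0)e^{-x}\le\tilde u_t(x)\le\tilde u_{t+s}(x)\le\Phi(x).\tag{3.1}$$
For $x\le0$ the reverse inequalities hold.

*Proof.* Suppose $f_1,f_2\in\mathcal C$ satisfy $f_1\ge f_2$ to the left of some $x_0\in[-\infty,\infty]$, and $f_1\le f_2$ to its right. We claim that $U_tf_1-U_tf_2$ cannot be negative at a point $x$ and positive at a point $y>x$.

Let $I_\pm(x)$ be the right side of (2.6) with $f_1-f_2$ replaced by $(f_1-f_2)^\pm$, keeping the same $V$. Represent $I_-(x)I_+(y)$ by two independent Brownian motions started at $x$ and $y$. Any contributing pair of paths ends in the reverse order, so the paths meet. Exchanging them after their first meeting preserves the joint law and the product of the exponential weights. (This is the path exchange of Karlin and McGregor.) Hence
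$$I_-(x)I_+(y)\le I_+(x)I_-(y),$$
which proves the claim.

Now let $f\in\mathcal C$ with $e^xf$ nondecreasing. The claim applies to any translates of $f_1=e^{-x}$ and $f_2=f$. Suppose $u_t(x_1)=U_tf(x_2)$. For $\delta>0$, the function $u_t(x_1+\delta+\cdot)-U_tf(x_2+\cdot)$ is negative at $0$, hence nonpositive on $[0,\infty)$. Letting $\delta\downarrow0$ gives $u_t(x_1+\cdot)\le U_tf(x_2+\cdot)$ on $[0,\infty)$. Using $\delta<0$ gives the reverse inequality on $(-\infty,0]$.

Apply this with $f=u_s$ and with $f=\Phi$, and note that $\tilde u_0=\Phi(0)e^{-x}$. ∎

**Lemma 6.** As $t\to\infty$, $\tilde u_t\to\Phi$ locally uniformly, and $m_{t+s}-m_t\to0$ for each $s\ge0$.

*Proof.* By Lemma 5, $\tilde u_t$ converges pointwise, dominated in $\mathcal C$, to a positive function $w$. It satisfies $w\le\Phi$ on $[0,\infty)$ and $w\ge\Phi$ on $(-\infty,0]$. Also $w$ is nonincreasing and $H=e^xw$ is nondecreasing.

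The function $\theta\mapsto e^{-w(-\log\theta)}$ is a limit of Laplace transforms, hence completely monotone. So $w$ is analytic, and therefore strictly decreasing. By monotonicity in $x$, the convergence is uniform on every half-line $[-L,\infty)$.

We have $U_s\tilde u_t=\tilde u_{t+s}(\cdot+m_{t+s}-m_t)$. Evaluating at $0$ gives $w(m_{t+s}-m_t)\to U_sw(0)>0$. So $m_{t+s}-m_t$ has a finite limit. This limit is nonnegative and additive in $s$, so it equals $\omega s$ for some $\omega\ge0$. Thus $U_sw=w(\cdot+\omega s)$. By (2.5) and Itô's formula,
$$\tfrac12w''+(1-\omega)w'=\psi(w).$$
The function $\vartheta=-w'/w$ takes values in $[0,1]$ and satisfies
$$\vartheta'=(1-\vartheta)^2+2\omega\vartheta-2g(w).$$
If $\omega>0$, the right side is bounded below by a positive constant for large $x$, which is impossible. So $\omega=0$, and $H''=2g(w)H$.

The Wronskian $H'h-Hh'$ vanishes at $-\infty$, because $0\le H'\le H\le\Phi(0)$ on $(-\infty,0]$. Also $H(0)=h(0)$ and $H'(0)\le h'(0)$. Therefore
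$$0\ge(H'h-Hh')(0)=2\int_{-\infty}^0\big(g(w)-g(\Phi)\big)Hh\,dx.$$
The integrand is nonnegative, so $w=\Phi$ on $(-\infty,0]$. Uniqueness for the differential equation gives $w=\Phi$ everywhere. ∎

To finish the proof of Theorem 1, fix $s$. By Lemmas 5 and 6 and dominated convergence,
$$\mathbb E[e^{-c_tW_t}\mid\mathcal F_s]=\exp\big(-X_s(u_{t-s}(\cdot-m_t))\big)\to e^{-X_s(\Phi)}=\mathbb E[e^{-D}\mid\mathcal F_s].$$
Since $s$ is arbitrary, the bounded variables $e^{-c_tW_t}$ converge to $e^{-D}$ weakly in $L^2$. By Lemma 6 and (2.7),
$$\mathbb Ee^{-2c_tW_t}=e^{-\tilde u_t(-\log2)}\to\mathbb Ee^{-2D}.$$
So the convergence is strong in $L^2$, and $c_tW_t\to D$ in probability. ∎

## 4. A change of measure and a kernel estimate

Define
$$P_tf(x)=\Pi_x\big[f(B_t)e^{-\int_0^tq(B_s)ds}\big],\qquad Q_tf=h^{-1}P_t(hf).$$
By Girsanov's theorem, $P_th=h$, and $Q_t$ is the semigroup of the diffusion $\xi$ with generator $\mathcal L=\frac12\partial_x^2+b\,\partial_x$. Write $\mathbf Q_x$ for its law. Put
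$$Y_t(f)=X_t(\Phi f),\qquad d\hat{\mathbb P}=e^{\Phi(0)-D}\,d\mathbb P.$$
The probability $\hat{\mathbb P}$ is equivalent to $\mathbb P$. So we may prove almost sure convergence, or convergence in probability, under either measure.

**Lemma 7.** For Borel $f\ge0$,
$$\hat{\mathbb E}[Y_{s+t}(f)\mid\mathcal F_s]\le Y_s(Q_tf).\tag{4.1}$$
If $f$ is also bounded, then
$$\hat{\mathbb E}\,|Y_{s+t}(f)-Y_s(Q_tf)|\le C\|f\|_\infty\sqrt{Q_sb(0)}.\tag{4.2}$$

*Proof.* By monotone convergence we may assume $f$ is bounded. The density of $\hat{\mathbb P}$ on $\mathcal F_t$ is $e^{\Phi(0)-X_t(\Phi)}$. Hence
$$\hat{\mathbb E}[e^{-\theta Y_{s+t}(f)}\mid\mathcal F_s]=\exp\big(-X_s(U_t(\Phi+\theta\Phi f)-\Phi)\big).$$
Let $G=\Phi g'(\Phi)\ge0$, and let $\hat Q_t$ be the semigroup of $\xi$ killed at rate $G$. The linearisation of (2.3) at $\Phi$, conjugated by $\Phi$, is $\mathcal L-G$.

Differentiate twice at $\theta=0+$. This is legitimate because $\Phi\le U_t(\Phi+\theta\Phi f)\le(1+\theta\|f\|_\infty)\Phi$, and $u\psi''(u)$ is bounded on bounded sets. We obtain
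$$\hat{\mathbb E}[Y_{s+t}(f)\mid\mathcal F_s]=Y_s(\hat Q_tf),$$
$$\widehat{\operatorname{Var}}(Y_{s+t}(f)\mid\mathcal F_s)=Y_s\Big(\int_0^t\hat Q_r\big[\Phi\psi''(\Phi)(\hat Q_{t-r}f)^2\big]dr\Big).$$
The first identity gives (4.1).

Differentiating (1.3) shows that $1-b=-\Phi'/\Phi$ satisfies $(\mathcal L-G)(1-b)=0$. Therefore $\hat Q_t1\ge\hat Q_t(1-b)=1-b$, and
$$\int_0^t\hat Q_rG\,dr=1-\hat Q_t1\le b.$$
Concavity of $g$ gives $\Phi\psi''(\Phi)\le2G$. So the conditional variance is at most $2\|f\|_\infty^2Y_s(b)$. Also $|Q_tf-\hat Q_tf|\le\|f\|_\infty b$. Since $\hat{\mathbb E}Y_s(b)\le\Phi(0)Q_sb(0)$ and $b\le1$, (4.2) follows. ∎

**Lemma 8.** Let $\sigma(t)=\sup_{x\ge0}P_t1(x)/h(x)$.

1. If (1.2) fails, then $\sqrt t\,\sigma(t)\to0$.
2. Under (1.4), for $t\ge1$ and $x,y\ge0$,
$$\mathbf Q_x\Big[\frac{h(\sqrt t)}{h(\xi_t)};\ \xi_t\le y\Big]\le C\,\frac{1+y}{\sqrt t},\qquad\mathbf Q_x(\xi_t\le y)\le C\,\frac{1+y}{\sqrt t}.\tag{4.3}$$

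*Proof.* For $z<0$, stopping $B$ when it hits $0$ gives
$$P_{t/3}1(z)\le e^{-\sqrt{2q(0)}\,|z|}+e^{-q(0)t/3}.$$
Since $P_t$ is symmetric, it follows that
$$\|P_{t/3}1_{[-t,y]}\|_1=\int_{-t}^yP_{t/3}1(z)\,dz\le C+y.$$
Also $\|P_{t/3}\|_{L^1\to L^\infty}\le Ct^{-1/2}$, and $\Pi_x(B_t<-t)\le e^{-t/2}$ for $x\ge0$. Writing $P_t=(P_{t/3})^3$, we get, for $x,y\ge0$,
$$P_t1_{(-\infty,y]}(x)\le C\,\frac{1+y}{\sqrt t}\,P_{t/3}1(x)+e^{-t/2}.\tag{4.4}$$
On the other hand, $P_t1_{(y,\infty)}\le h/h(y)$. Take $y=\varepsilon\sqrt t$. For $t\ge\varepsilon^{-2}$,
$$\sigma(t)\le C\varepsilon\,\sigma(t/3)+Ce^{-t/2}+1/h(\varepsilon\sqrt t),$$
with $C$ independent of $\varepsilon$. Note that $\sigma\le1/h(0)$.

If (1.2) fails, then $h(x)/x\to\infty$. For small fixed $\varepsilon$ we get $\sqrt t\,\sigma(t)\le\frac12\sqrt{t/3}\,\sigma(t/3)+o(1)$. This proves part 1.

Under (1.4), regular variation gives $h(\sqrt t)\sigma(t)\le\frac12h(\sqrt{t/3})\sigma(t/3)+C_\varepsilon$ for small fixed $\varepsilon$ and large $t$. So $h(\sqrt t)\sigma(t)$ is bounded. Inserting this in (4.4) gives the first bound in (4.3). The second bound follows from the first when $y\le\sqrt t$, and is trivial otherwise. ∎

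## 5. Proof of Theorem 2(a) and (b)

Let $R$ have density proportional to $y^{2\gamma}e^{-y^2/2}$ on $(0,\infty)$. Then $ER^{-\gamma}=\kappa_\gamma$ and $ER^{1-\gamma}=\kappa_\gamma'$.

**Lemma 9.** Assume (1.4). If $x=x(t)\ge0$ and $x(t)=o(\sqrt t)$, then under $\mathbf Q_x$ the variable $\xi_t/\sqrt t$ converges in law to $R$.

*Proof.* Let $M_n(s)=\mathbf Q_x[(\xi_s^+)^{2n}]$, with $M_0=1$. Since $yb(y)\to\gamma$, for each $n\ge1$ and $\varepsilon>0$ there are $C,L$ such that
$$\big|\mathcal L(y^+)^{2n}-n(2n-1+2\gamma)(y^+)^{2n-2}\big|\le\varepsilon(y^+)^{2n-2}+C1_{\{y\le L\}}.$$
By (4.3), $\int_0^t\mathbf Q_x(\xi_s\le L)\,ds=O(\sqrt t)$. Itô's formula and induction on $n$ give
$$M_n(s)=s^n\prod_{i=1}^n(2i-1+2\gamma)+o(t^n),\qquad\text{uniformly in }s\le t.$$
These products are the moments of the gamma variable $R^2$, and they determine its law. Finally, $\mathbf Q_x(\xi_t\le0)\to0$ by (4.3). ∎

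**Proposition 10.** Assume (1.4). Let $F$ be Borel and a.e. continuous, with $0\le F(y)\le C(1+y^+)$. Then
$$Z_T(F):=h(\sqrt T)\,X_T\big(e^{-x}F(x/\sqrt T)\big)\to E[F(R)R^{-\gamma}]\,D$$
almost surely along every sequence $T_n$ with $\liminf T_{n+1}/T_n>1$. In particular, the convergence holds in probability as $T\to\infty$.

*Proof.* We have $Z_T(F)=Y_T(f_T)$, where $f_T(x)=F(x/\sqrt T)h(\sqrt T)/h(x)$. By (2.2) and regular variation, $f_T\le C_\varepsilon$ on $[\varepsilon\sqrt T,\infty)$ for each $\varepsilon>0$. Put
$$\bar f_T=f_T\wedge T^{1/64},\qquad s=T^{1/4},\qquad J=[0,T^{1/3}].$$
We bound three error terms.

First, Potter's bounds give $\delta>0$ such that $f_T=\bar f_T$ on $[T^{1/2-\delta},\infty)$ for large $T$. By (4.1) and (4.3),
$$\hat{\mathbb E}\,Y_T(f_T-\bar f_T)\le CT^{-\delta}.$$

Second, $b(x)\le C/x$ for $x\ge1$. So (4.3) with $y=s^{1/4}$ gives $Q_sb(0)\le Cs^{-1/4}$. By (4.2),
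$$\hat{\mathbb E}\,|Y_T(\bar f_T)-Y_s(Q_{T-s}\bar f_T)|\le CT^{-1/64}.$$

Third, $\mathbf Q_0|\xi_s|\le s+\sqrt s$ because $0<b<1$. By (4.1) and (4.3),
$$T^{1/64}\,\hat{\mathbb E}\,Y_s(1_{J^c})\le CT^{1/64}(s^{-1/2}+sT^{-1/3})\le CT^{-1/64}.$$

These bounds are summable along $T_n$, so the three errors tend to $0$ a.s. along $T_n$.

It remains to note that $Q_{T-s}\bar f_T\to E[F(R)R^{-\gamma}]$ uniformly on $J$. Indeed, the contribution of $\{\xi_{T-s}\le\varepsilon\sqrt T\}$ is at most $C\varepsilon+o(1)$ by (4.3). On the complement, use Lemma 9, the bound $f_T\le C_\varepsilon$, and the convergence $h(\sqrt T)/h(y\sqrt T)\to y^{-\gamma}$, which is locally uniform on $(0,\infty)$. Since $Y_s(1)\to D$ a.s., the proposition follows. ∎

**Proof of Theorem 2(b).** Taking $F=1$ gives the statement for $W_t$. Taking $F(y)=y^+$ gives the stated limit for $X_t(x^+e^{-x})$. For the negative part, (4.1) and (4.3) give
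$$\hat{\mathbb E}X_t(x^-e^{-x})\le t^{3/4}P_t1_{(-\infty,0]}(0)+\Pi_0\big[|B_t|;|B_t|>t^{3/4}\big]\le\frac{Ct^{1/4}}{h(\sqrt t)}.$$
This is $o(\sqrt t/h(\sqrt t))$, as required. ∎

**Proof of Theorem 2(a).** If (1.2) fails, then $\sqrt t\,\hat{\mathbb E}W_t\le h(0)\sqrt t\,\sigma(t)\to0$, by (4.1) and Lemma 8.

If (1.2) holds, Lemma 4 lets us translate $\Phi$ so that $h(x)\sim x$. Part (b) with $\gamma=1$ gives $\sqrt t\,W_t\to\sqrt{2/\pi}\,D$ in probability. In particular, the nonnegative martingale $W_t$ tends to $0$ a.s.

For each $\varepsilon>0$ we have $|x^+-h(x)|\le\varepsilon h(x)+C_\varepsilon$. Hence $X_t(x^+e^{-x})\to D$ a.s.

Since $k''=2qk$ and $k>0$, we have $P_tk\le k$. By (4.1), $X_t(ke^{-x})$ is a nonnegative $\hat{\mathbb P}$-supermartingale, so it is a.s. bounded. As $x^-\le\varepsilon k(x)+C_\varepsilon$, we get $X_t(x^-e^{-x})\to0$ a.s. Thus $\partial W_t\to D$ a.s. ∎

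## 6. Proof of Theorem 2(c)

Put $n_t=x_t^2/t\sim t\ell(x_t)$. This is regularly varying with positive index $(2-p)/(2+p)$. For $\eta\in H^1[0,1]$ with $\eta_0=0$, define
$$I(\eta)=\int_0^1\Big(\tfrac12\dot\eta_s^2+(\eta_s^+)^{-p}\Big)ds,\qquad K=\inf I.$$
When $p=0$, the second term of the integrand is understood to be $1$. We show that $m_t\sim Kn_t$, and then compute $K$.

Formula (2.5) at $x=-m_t$ reads
$$\Phi(0)e^{-m_t}=\Pi_0\exp\Big(-\int_0^tg\big(\tilde u_{t-s}(B_s-m_t+m_{t-s})\big)ds\Big).\tag{6.1}$$

**Lower bound on $m_t$.** By (3.1) and the monotonicity of $m$, the integrand in (6.1) is at least $g(\Phi(0)e^{-B_s^+})$. For $\delta\in(0,1)$ let
$$V_\delta(y)=(1-\delta)(y\vee\delta)^{-p}1_{\{y<1/\delta\}},$$
a bounded lower semicontinuous function. By Lemma 4, for large $t$ the integrand is at least $(n_t/t)V_\delta(B_s/x_t)$. Brownian scaling gives
$$\Phi(0)e^{-m_t}\le\Pi_0\exp\Big(-n_t\int_0^1V_\delta(n_t^{-1/2}B_s)\,ds\Big).$$
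By Schilder's theorem and the upper bound in Varadhan's lemma,
$$\liminf_{t\to\infty}\frac{m_t}{n_t}\ge\inf_\eta\int_0^1\big(\tfrac12\dot\eta_s^2+V_\delta(\eta_s)\big)ds.$$
As $\delta\downarrow0$ these functionals increase to $I$. They have compact level sets in $C[0,1]$, so their infima increase to $K$. Thus $\liminf m_t/n_t\ge K>0$, and in particular $m_t\to\infty$.

**Upper bound on $m_t$.** Choose $\theta>1/2$ with $p\theta<1$. Replacing $\eta$ by $\eta^++\delta s^\theta$ shows that $K$ is also the infimum over paths with $\eta_s\ge\delta s^\theta$ for some $\delta>0$. Fix such a path.

Let $\bar m$ be the linear interpolation of $m$ between integers. Since $m_{j+1}-m_j\to0$ and $m_t\uparrow\infty$, the difference $m-\bar m$ is bounded and $\int_0^t(\bar m')^2=o(m_t)$. Put
$$\phi_s=x_t\eta_{s/t}+\bar m_t-\bar m_{t-s},\qquad0\le s\le t.$$
Then $\|\dot\phi\|_2\le\sqrt{n_t}\,\|\dot\eta\|_2+o(\sqrt{m_t})$.

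Let $E=\{B_s\ge\phi_s-1\text{ for all }s\le t\}$. We have $\Pi_0(\min_{[0,t]}B\ge-1)\ge ct^{-1/2}$. So the Cameron–Martin formula and Hölder's inequality give, for each $\varepsilon>0$ and large $t$,
$$-\log\Pi_0(E)\le\tfrac{1+\varepsilon}2\|\dot\phi\|_2^2+C_\varepsilon\log t.$$
By Lemma 5, $\tilde u_r\le\bar u:=\max(\Phi,\Phi(0)e^{-x})$ for all $r$. Hence on $E$ the integrand in (6.1) is at most $g(\bar u(x_t\eta_{s/t}-C))$.

Choose $p'>p$ with $p'\theta<1$. By Lemma 4 and Potter's bounds, the ratio $g(\bar u(x_ty-C))/\ell(x_t)$ tends to $y^{-p}$, and it is at most $Cy^{-p'}$ for $0<y\le\max\eta$. By dominated convergence, on $E$ the integral in (6.1) is at most $(1+o(1))\,n_t\int_0^1\eta_s^{-p}ds$.

Altogether,
$$m_t\le(1+2\varepsilon)I(\eta)\,n_t+o(n_t)+o(m_t).$$
Thus $\limsup m_t/n_t\le K$.

**The constant.** Clearly $K=1$ if $p=0$. Let $p>0$. A minimiser $\eta$ exists by compactness. Replacing it by $\int_0^s|\dot\eta|$, we may assume it is nondecreasing, hence positive on $(0,1]$.

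The Euler–Lagrange equation and the free boundary condition $\dot\eta_1=0$ give
$$\tfrac12\dot\eta_s^2=\eta_s^{-p}-\eta_1^{-p}.$$
Stationarity under $\eta\mapsto\lambda\eta$ gives $\int\dot\eta^2=p\int\eta^{-p}$. These two identities yield $K=\frac{2+p}{2-p}\eta_1^{-p}$. Finally,
$$1=\eta_1^{1+p/2}\int_0^1\frac{dy}{\sqrt{2(y^{-p}-1)}}=\eta_1^{1+p/2}\sqrt{\frac\pi2}\;\frac{\Gamma(\frac1p+\frac12)}{\Gamma(\frac1p)}.$$
So $K=K_p$. ∎

## 7. Proof of Theorem 3

Assume (1.4). By Lemma 4, the integrals $\int^\infty dx/h(x)$ and $\int^\infty k(x)\,dx/x$ converge or diverge together.

### 7.1 The lower limit

Proposition 10 gives $\liminf h(\sqrt t)W_t\le\kappa_\gamma D$ a.s. For the reverse inequality, fix $\varepsilon\in(0,\frac12)$. Take $T_n=\theta^n$, where $\theta>1$ and $\theta^{-\gamma/2}>1-\varepsilon$. Put
$$E_n=\{W_{T_{n+1}}\le(1-\varepsilon)W_{T_n}\},\qquad E_n'=\Big\{\inf_{T_n\le t<T_{n+1}}W_t<(1-2\varepsilon)W_{T_n}\Big\}.$$
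On $\mathcal S$, Proposition 10 gives $W_{T_{n+1}}/W_{T_n}\to\theta^{-\gamma/2}$. So only finitely many $E_n$ occur.

Stop the martingale $W$ when it first falls below $(1-2\varepsilon)W_{T_n}$ after time $T_n$, and apply Markov's inequality to $W_{T_{n+1}}$. This gives
$$\mathbb P(E_n\mid\mathcal F_{T_n})\ge\varepsilon\,\mathbb P(E_n'\mid\mathcal F_{T_n}).$$
By Lévy's lemma, only finitely many $E_n'$ occur on $\mathcal S$. Hence $\liminf h(\sqrt t)W_t\ge(1-2\varepsilon)\kappa_\gamma D$, a bound that is trivial off $\mathcal S$. Let $\varepsilon\downarrow0$.

### 7.2 The convergent case

Assume $\int^\infty dx/h<\infty$. If $a=0$, let $z_0=k$. If $a>0$, let $z_0(x)=x^{-\delta}$, where $0<\delta<1/4$ and $\delta(\delta+1)<2a$. In both cases $z_0$ is convex and decreases to $0$. It satisfies $z_0\ge x^{-1/4}$ for large $x$, and
$$\int^\infty z_0(x)\,\frac{dx}x<\infty.\tag{7.1}$$
Put $q_0(x)=g(e^{-x})$. We first construct a supersolution of (2.3).

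**Lemma 11.** There is a $C^2$ function $z:\mathbb R\to(0,1]$, with bounded first and second derivatives, such that:

- $z=1$ on $(-\infty,0]$, and $z\le Cz_0$ for large $x$;
- the function $d=g(e^{-x}z)z-\frac12z''$ is positive on $\mathbb R$;
- on $[0,\infty)$, $-z''\le Cd$ and $-q_0'\le Cd$.

*Proof.* For large $x$ define
$$\rho(x)=-q_0'(x)+\big[q(x)-q_0(x+\log x)\big]+x^{-5/2}.$$
We have $q(x)=q_0(x-\log h(x))$, with $0\le\log h(x)\le C\log x$. Also $q_0$ is decreasing and $O(x^{-2})$. So the bracket is nonnegative, and its integral over $[x,2x]$ is $O(x^{-2}\log x)$. Hence $\int_x^\infty\rho=O(x^{-3/2})$, and
$$\zeta(x):=4\int_x^\infty\!\!\int_y^\infty\rho(r)\,dr\,dy=O(x^{-1/2}).$$
Moreover $\rho\to0$, since $0\le-q_0'\le q_0$ by concavity of $g$.

Let $z_1=z_0-\zeta$. There is $x_0>1$ such that, on $[x_0,\infty)$,
$$1/x\le z_1<\tfrac12,\qquad\tfrac12z_0''\le qz_1+x^{-5/2}.$$
If $a=0$, the last inequality holds because $\frac12z_0''=qz_0$ and $q\zeta=o(x^{-5/2})$. If $a>0$, it holds because $qz_1\sim ax^{-2-\delta}$. It follows that on $[x_0,\infty)$,
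$$g(e^{-x}z_1)z_1-\tfrac12z_1''\ge\big(q_0(x+\log x)-q\big)z_1-x^{-5/2}+2\rho\ge\rho.\tag{7.2}$$
Also $z_1''\ge-4\rho$, and $z_1''\to0$.

Let $\varphi$ be smooth, concave and nondecreasing, with $\varphi(y)=y$ for $y\le\frac12$ and $\varphi(y)=1$ for $y\ge2$. Put $\Lambda=3/z_1(x_0)>1$. Define $z=\varphi(\Lambda z_1)$ on $[x_0,\infty)$ and $z=1$ elsewhere.

Then $z$ is $C^2$, and $z>z_1$ on $[x_0,\infty)$. Using (7.2) and $y\varphi'(y)\le\varphi(y)$, we get on that half-line
$$\tfrac12z''\le\tfrac12\Lambda\varphi'(\Lambda z_1)z_1''\le g(e^{-x}z_1)z<g(e^{-x}z)z.$$
So $d>0$ everywhere. For large $x$ we have $z=\Lambda z_1$, hence $d\ge\Lambda\rho$. This gives the last two bounds for large $x$. On compact sets they follow from the continuity and positivity of $d$. ∎

The next estimate improves on Doob's inequality when the initial mass lies far to the right.

**Lemma 12.** For every $\varepsilon>0$ there is $C_\varepsilon$, independent of $\mu$, such that
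$$\mathbb P_\mu\Big(\sup_{t\ge0}W_t>W_0+2\varepsilon\Big)\le C_\varepsilon\,\mu(e^{-x}z).$$

*Proof.* Put
$$w=e^{-x}z,\qquad f=e^{-x}(1-z),\qquad\chi=e^{-x}d\,1_{[0,\infty)},\qquad A_t=\int_0^tX_s(\chi)\,ds.$$
Then $W_t=X_t(w)+X_t(f)$. The function $\chi$ is bounded, and
$$\tfrac12w''+w'-\psi(w)+\chi=-e^{-x}d+\chi\le0.$$
Apply comparison in (2.3) with initial data $w\wedge n$, and let $n\to\infty$. This shows that $1-e^{-X_t(w)-A_t}$ is a nonnegative supermartingale. Consequently
$$\mathbb P_\mu\Big(\sup_tX_t(w)>\varepsilon\Big)\le C_\varepsilon\,\mu(w),\qquad\mathbb E_\mu[A_\infty\wedge1]\le C\mu(w).\tag{7.3}$$

We now control $X_t(f)$ using (2.4). The function $f$ belongs to $C_0^2$, and its drift term satisfies
$$\tfrac12e^{-x}(e^xf)''=-\tfrac12e^{-x}z''\le C\chi.$$
Next,
$$u^2g'(u)=\beta u^2+\int\big(1-e^{-ur}-ure^{-ur}\big)\nu(dr)\ge c\Big(2\beta u^2+\int(ur\wedge1)^2\nu(dr)\Big).$$
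At $u=e^{-x}$ the left side equals $-e^{-x}q_0'(x)$. Since $0\le f\le e^{-x}1_{[0,\infty)}$, Lemma 11 gives
$$2\beta f^2+\int(rf\wedge1)^2\,\nu(dr)\le C\chi.\tag{7.4}$$

Let $\tau=\inf\{t:A_t=1\}$. By (7.3), $\mathbb P_\mu(\tau<\infty)\le\mathbb E_\mu A_\tau\le C\mu(w)$. By (7.4), the expected number of jumps with $rf(x)>1$ up to time $\tau$ is also at most $C\mu(w)$.

Let $M$ be the sum of $M^c$ and the compensated jumps with $rf(x)\le1$. By (7.4) and Doob's inequality, $\mathbb E_\mu\sup_{t\le\tau}M_t^2\le C\mu(w)$.

Suppose that $\tau=\infty$ and that no jump has $rf(x)>1$. The compensator of such jumps enters (2.4) with a negative sign, so
$$\sup_tX_t(f)\le\mu(f)+CA_\tau+\sup_{t\le\tau}|M_t|.$$
Markov's inequality now gives $\mathbb P_\mu(\sup_tX_t(f)>\mu(f)+\varepsilon)\le C_\varepsilon\,\mu(w)$. Combine this with (7.3) and $\mu(f)\le W_0$. ∎

Fix $\theta>1$, and put $T_n=\theta^n$ and $y_n=\log h(\sqrt{T_n})=O(n)$. Apply Lemma 12 to $X_{T_n}$ translated by $-y_n$:
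$$\mathbb P\Big(\sup_{T_n\le t\le T_{n+1}}h(\sqrt{T_n})(W_t-W_{T_n})>2\varepsilon\ \Big|\ \mathcal F_{T_n}\Big)\le C_\varepsilon\,h(\sqrt{T_n})\,X_{T_n}\big(e^{-x}z(x-y_n)\big).$$
We split the integral on the right at $x=T_n^{1/4}$.

- The part $x\le T_n^{1/4}$ has $\hat{\mathbb P}$-expectation $O(T_n^{-1/4})$, by (4.1) and (4.3). So it is a.s. summable.
- For large $n$, the other part is at most $Cz_0(T_n^{1/5})Z_{T_n}(1)$. This is a.s. summable by (7.1) and Proposition 10.

By Lévy's lemma and Proposition 10,
$$\limsup_{t\to\infty}h(\sqrt t)W_t\le\theta^{\gamma/2}(\kappa_\gamma D+2\varepsilon)\quad\text{a.s.}$$
Let $\varepsilon\downarrow0$ and $\theta\downarrow1$. Together with Section 7.1, this proves part 1.

### 7.3 The divergent case

Assume $\int^\infty dx/h=\infty$. Let $w_*=\Phi(0)e^{-x}$. By (2.5), $U_sw_*<w_*$ for $s>0$. By continuity, there is $\varepsilon_0>0$ with
$$\chi:=\varepsilon_01_{[0,2]}\le w_*-U_1w_*.$$
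Define $w_0=0$ and $w_{j+1}=\chi+U_1w_j$. For integer $T$, the Markov property gives
$$\mathbb E_\mu\exp\Big(-\sum_{j=0}^{T-1}X_j(\chi)\Big)=e^{-\mu(w_T)}.$$
By induction $w_j\le w_*$, and hence $U_sw_j\le w_*$. Iterating (2.5), we obtain
$$e^xw_T(x)\ge\sum_{j=0}^{T-1}\Pi_x\Big[e^{B_j}\chi(B_j)\,e^{-\int_0^jg(w_*(B_s))ds}\Big].$$

On $[0,\infty)$ we have $w_*\le\Phi$, so $g(w_*)\le q\le\frac12$. Let $\tau$ be the hitting time of $1$. Keep only the paths with $\tau\le T-2$ that stay in $[0,2]$ during $[\tau,\tau+1]$. For $x\ge1$ this gives
$$e^xw_T(x)\ge c\,\Pi_x\big[e^{-\int_0^\tau q(B_s)ds};\ \tau\le T-2\big]\ge c\,\frac{k(x)}{k(1)}\,\Pi_x(\tau\le T-2).$$
For the last step, change measure by the bounded martingale $k(B_{t\wedge\tau})e^{-\int_0^{t\wedge\tau}q(B_s)ds}/k(x)$. This adds the drift $k'/k\le0$, which can only make $\tau$ smaller. Thus
$$w_T(x)\ge c\,e^{-x}k(3\sqrt T)\qquad(T\ge4,\ 1\le x\le3\sqrt T).\tag{7.5}$$

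Fix $L>0$ and put
$$T_n=2^n,\qquad y_n=\log h(\sqrt{T_n})-L,\qquad S_n=\sum_{T_n\le j<T_{n+1}}X_j(\chi(\cdot-y_n)).$$
For large $n$, (7.5) gives
$$-\log\mathbb E[e^{-S_n}\mid\mathcal F_{T_n}]=X_{T_n}(w_{T_n}(\cdot-y_n))\ge c\,e^{-L}k(3\sqrt{T_n})\,Z_{T_n}(1_{[1,2]}).$$
On $\mathcal S$, the last factor has a positive limit by Proposition 10. Also $\sum_nk(3\sqrt{T_n})=\infty$. Lévy's lemma, applied to $1-e^{-S_n}$, gives $\sum_nS_n=\infty$ a.s. on $\mathcal S$.

Under $\mathbb P$, the variable $W_1$ is infinitely divisible. It is not constant, since $U_1w_*<w_*$. So its Lévy measure gives mass $\alpha_0>0$ to some interval $(r_0,\infty)$ with $r_0>0$.

By the branching property and translation invariance, the Lévy measure of $W_1$ under $\mathbb P_\mu$ gives mass at least $\alpha_0\,\mu((-\infty,y])$ to $(r_0e^{-y},\infty)$. Hence, for $T_n\le j<T_{n+1}$,
$$\mathbb P\big(W_{j+1}>r_0e^{-y_n-2}\mid\mathcal F_j\big)\ge1-\exp\big(-\alpha_0X_j((-\infty,y_n+2])\big).$$
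On $\mathcal S$ these probabilities have infinite sum, because $\sum_nS_n=\infty$. By Lévy's lemma, a.s. on $\mathcal S$,
$$h(\sqrt{j+1})\,W_{j+1}>r_0e^{L-2}\quad\text{for infinitely many }j.$$
Since $L$ is arbitrary, part 2 follows. ∎

## References

[AS] E. Aïdékon and Z. Shi, The Seneta–Heyde scaling for the branching random walk. *Ann. Probab.* 42 (2014), 959–993.

[BGT] N. H. Bingham, C. M. Goldie and J. L. Teugels, *Regular Variation*. Cambridge University Press, 1987.

[BH] E. Bouin and C. Henderson, The Bramson delay in a Fisher–KPP equation with log-singular non-linearity. arXiv:2009.00698.

[BK] J. D. Biggins and A. E. Kyprianou, Seneta–Heyde norming in the branching random walk. *Ann. Probab.* 25 (1997), 337–360.

[BKM] J. Berestycki, A. E. Kyprianou and A. Murillo-Salas, The prolific backbone for supercritical superprocesses. *Stochastic Process. Appl.* 121 (2011), 1315–1331.

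[BM1] P. Boutaud and P. Maillard, A revisited proof of the Seneta–Heyde norming for branching random walks under optimal assumptions. *Electron. J. Probab.* 24 (2019), no. 99.

[BM2] P. Boutaud and P. Maillard, Seneta–Heyde norming for branching random walks with α-stable spine. arXiv:2004.03393.

[HLZ] H. He, J. Liu and M. Zhang, On Seneta–Heyde scaling for a stable branching random walk. *Adv. in Appl. Probab.* 50 (2018), 565–599.

[HRS] H. Hou, Y.-X. Ren and R. Song, The Seneta–Heyde scaling for supercritical super-Brownian motion. *Ann. Inst. H. Poincaré Probab. Statist.* 60 (2024), 1387–1417; arXiv:2109.04594.

[Hu] Y. Hu, The almost sure limits of the minimal position and the additive martingale in a branching random walk. arXiv:1211.5309.

[KLMR] A. E. Kyprianou, R.-L. Liu, A. Murillo-Salas and Y.-X. Ren, Supercritical super-Brownian motion with a general branching mechanism and travelling waves. *Ann. Inst. H. Poincaré Probab. Statist.* 48 (2012), 661–687.

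[KPP] A. Kolmogorov, I. Petrovskii and N. Piskunov, Étude de l'équation de la diffusion avec croissance de la quantité de matière et son application à un problème biologique. *Bull. Univ. État Moscou* A 1 (1937), 1–25.

[Li] Z. Li, *Measure-Valued Branching Markov Processes*. Springer, 2011.

[MP] P. Maillard and M. Pain, 1-stable fluctuations in branching Brownian motion at critical temperature II: general functionals. arXiv:2103.10412.
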